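# The Minimax Rate of Subvector Inference with Many Moment Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors and for every covariance structure, how powerful a valid subvector test can be in a model with many moment inequalities. Distance from the null is measured by the population MinMax criterion. The smallest distance at which a test can be uniformly powerful is of order $w/\sqrt n$, where $w$ is the expected maximum of the Gaussian process associated with the moment functions. The result is non-asymptotic and, for Gaussian data, restricts neither the number of inequalities nor the dimension of the parameter. If only some inequalities and parameter values are relevant, $w$ is computed over those. One sample-splitting test attains all of these rates, without a polynomial minorant or an anti-concentration condition. The lower bound persists for Lipschitz moments and has a counterpart near every distribution with bounded moment functions. Its proof rests on a new thinning theorem for Gaussian maxima. That theorem also shows that, whatever the covariance, no estimator of the largest of many normal means improves on the sample maximum by more than a constant factor in worst-case risk.

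## 1. Introduction

Partially identified models often imply more moment inequalities than there are observations, while interest centers on a single coordinate of the parameter. Much is now known about how to test hypotheses on that coordinate with correct size. Projection of a joint confidence set is one option (Andrews and Soares, 2010). Bugni, Canay and Shi (2017) and Kaido, Molinari and Stoye (2019) give less conservative methods, and Andrews, Roth and Pakes (2023) and Cox and Shi (2023) treat linear models. Belloni, Bugni and Chernozhukov (2018) allow exponentially many inequalities with unrestricted correlations, using a MinMax statistic. For the Max statistic, sharp Gaussian approximations under arbitrary covariance are now available (Chernozhukov, Chetverikov, Kato and Koike, 2026).

Far less is known about how informative a valid test can be. Without nuisance parameters, Chernozhukov, Chetverikov and Kato (2019) show that violations of $p$ inequalities cannot be detected uniformly below the order $\sqrt{\log p/n}$. Their lower bound uses independent moments. The local bounds of Kim and Ramdas (2025) for a related problem are also worst-case over the covariance, and Chetverikov (2018) treats conditional inequalities. The main reason to use the bootstrap in this literature, however, is that moments are strongly correlated, both across inequalities and across parameter values. To our knowledge, the optimal rate for a general covariance has not been determined, even without nuisance parameters.

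Our main result determines this rate. It is $w/\sqrt n$, where $w$ is the expected maximum of the absolute Gaussian noise over all inequalities and all parameter values allowed by the null. Belloni, Bugni and Chernozhukov (2018) use a quantile of this maximum, which they call the effective noise, to choose tuning parameters. We show that the effective noise is a limit for all tests. It remains so after discarding any collection of inequalities and parameter values, and a single test attains the limit for every such collection.

The corresponding statement for moment equalities is false. If the moments are the projections of a $d$-dimensional standard normal vector, then $w\asymp d^{1/2}$, but a chi-squared test detects departures from zero of order $d^{1/4}$ (Baraud, 2002; see also Abdalla, Paouris and Vershynin, 2026). So the usual lower bound, which makes all inequalities bind under the null, cannot give our result. Slack inequalities are known to make testing harder when coordinates are independent, through moment matching arguments (Lepski, Nemirovski and Spokoiny, 1999; Cai and Low, 2011; Blanchard, Carpentier and Gutzeit, 2018). Those arguments depend on the product structure.

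We also measure the value of the polynomial minorant condition on which profiling methods rely, and which Kaido, Molinari and Stoye (2022) relate to constraint qualifications. In a basic example with $d$ nuisance parameters, the optimal rate is $\sqrt{(d+\log p)/n}$ without the condition and $\sqrt{\log p/n}$ with it. A test that attains a rate of smaller order than the first must therefore lose size control at some distributions where the condition fails.

The main tool is a thinning theorem. It replaces the index set of a Gaussian vector by a random subset that has a much smaller expected maximum, yet can be made to contain the maximizer without noisy data revealing this. The proof combines the majorizing measure theorem (Talagrand, 2014), hypercontractivity, and the soft covering idea of Wyner (1975), whose layered form appears in Cuff (2013).

The results have two limitations. The constants are not sharp. Also, the lower bounds concern means that are unrestricted or Lipschitz in the parameter, in the spirit of Andrews and Mikusheva (2016), so a fixed parametric specification may allow faster rates.

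Section 2 gives the setup and Section 3 an overview. Section 4 states the lower and upper bounds. Section 5 studies Lipschitz moments and the minorant condition, and Section 6 presents the thinning theorem. Proofs are in the appendices.

## 2. Setup and Test Statistics

Let $W_1,\dots,W_n$ be i.i.d., with $n\ge4$ even. The true parameter $\theta^*$ satisfies $\mathrm E[m_j(W,\theta^*)]\le0$ for $j\in[p]$, and we test $H_0:h(\theta^*)=\bar h$. Let $\Theta_0$ be the set of parameter values with $h(\theta)=\bar h$. We take it to be finite, for example an arbitrarily fine grid. No constant below depends on its cardinality.

Put $I=\Theta_0\times[p]$, write $s=(\theta,j)$ and $m_s=m_j(\cdot,\theta)$, and call $\{\theta\}\times[p]$ a *row*. Define
$$X_i=(m_s(W_i))_{s\in I},\qquad \mu=\sqrt n\,\mathrm E[X_1],\qquad \Sigma=\mathrm{Var}(X_1),\qquad \sigma_s^2=\Sigma_{ss}.$$
The matrix $\Sigma$ may be singular. For $x\in\mathbb R^I$ and non-empty $B\subset I$, let
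$$T_B(x)=\min_\theta\ \max_{j:(\theta,j)\in B}x_{\theta j},$$
where the minimum is over the rows that meet $B$. Write $T=T_I$. The hypothesis $H_0$ is compatible with the model exactly when $T(\mu)\le0$, so we test
$$T(\mu)\le0\quad\text{against}\quad T(\mu)\ge r.\tag{2.1}$$
In the units of the moment functions, the separation is $r/\sqrt n$.

Let $Z\sim N(0,\Sigma)$. For non-empty $S\subset I$, define
$$w(S)=\mathrm E\max_{s\in S}|Z_s|,\qquad g(S)=\mathrm E\max_{s\in S}Z_s.$$
We call $w(S)$ the *effective noise* on $S$.

A pair $(\theta,j)$ should matter little if $\theta$ is far from minimizing the criterion or if inequality $j$ is very slack. With $M_\theta=\max_j\mu_{\theta j}$, define the *gap*
$$\Delta_{\theta j}=\{M_\theta-T(\mu)\}+\{M_\theta-\mu_{\theta j}\}.$$
For $\kappa>0$, the *relevant set* is
$$\mathcal R_\kappa(\mu)=\big\{s\in I:\ \Delta_s\le\kappa\, w(\{s':\Delta_{s'}\le\Delta_s\})\big\}.$$
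It is non-empty because some gap is zero. Let $\mathcal M(S)=\{\mu:\mathcal R_\kappa(\mu)\subset S\}$, so that $\mathcal M(I)=\mathbb R^I$.

We say that the data are *Gaussian* if $X_i\sim N(\mu/\sqrt n,\Sigma)$. Fix $\alpha,\beta\in(0,1/2)$. For Gaussian data, the *minimax separation* $r(S)$ is the infimum of those $r$ for which some test of (2.1) has level $\alpha$ and power at least $1-\beta$, when both hypotheses are restricted to $\mathcal M(S)$. The test may depend on $\Sigma$ and on $S$.

Our own test uses neither. Let $Y^{(1)}$ and $Y^{(2)}$ be $\sqrt n$ times the averages of $X_i$ over the two halves of the sample. Let $\hat\sigma_s$ be the sample standard deviation in the second half. Let $q_\alpha$ be the $(1-\alpha)$-quantile of Student's distribution with $n/2-1$ degrees of freedom. Set
$$\hat j(\theta)\in\arg\max_jY^{(1)}_{\theta j},\qquad L_n=\min_{\theta\in\Theta_0}\Big\{Y^{(2)}_{\theta,\hat j(\theta)}-\sqrt2\,q_\alpha\,\hat\sigma_{\theta,\hat j(\theta)}\Big\},\tag{2.2}$$
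and reject when $L_n>0$. Selecting a hypothesis on one part of the data and testing it on the other is an old device (Cox, 1975), also used by Kim and Ramdas (2025).

**Remark 1** (Confidence bounds). Suppose that the parameter of interest enters as an intercept, so that the moment functions are $m_s-\bar h$. Its identified set is then $[T(\mu)/\sqrt n,\infty)$, and $L_n/\sqrt n$ is a lower confidence bound. By test inversion, our results describe the smallest attainable excess length of such a bound.

## 3. Overview of Main Results

The following consequence of Theorems 1 and 3 summarizes the paper.

**Corollary 1.** *Let the data be Gaussian, with $K^{-1}\le\sigma_s\le1$ for all $s$. There are positive constants $c,C,\kappa_0$, depending only on $(\alpha,\beta,K)$, such that for $\kappa\ge\kappa_0$ and every non-empty $S\subset I$,*
$$c\,w(S)\le r(S)\le C\,w(S).$$
*The test (2.2) has level $\alpha$ on the whole null and attains the upper bound for all $S$ simultaneously.*

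For $S=I$ the upper bound is elementary. If $Y=n^{-1/2}\sum_iX_i$, then $|T(Y)-T(\mu)|\le\|Y-\mu\|_\infty$. So the MinMax statistic $T(Y)$, compared with a quantile of $\|Z\|_\infty$, attains it. The lower bound shows that this statistic is rate optimal for every $\Sigma$.

**Example 1** (Many inequalities and many nuisance parameters). Let $\Theta_0$ be a $1/2$-net of the unit sphere in $\mathbb R^d$. Let $Z_{\theta j}=(\zeta_j+\theta'\tilde\zeta)/\sqrt2$, where $\zeta$ and $\tilde\zeta$ are independent standard normal vectors. Then $w(I)\asymp\sqrt{d+\log p}$, and the optimal rate is $\sqrt{(d+\log p)/n}$.

**Example 2** (Support function inequalities). Let $\Theta_0$ be a single point, and let $Z_j=a_j'\tilde\zeta$, where the $a_j$ form a $1/2$-net of the unit sphere in $\mathbb R^d$. Then $r(I)\asymp d^{1/2}$. If the null were only $\mu=0$, a separation of order $d^{1/4}$ would suffice: one rejects when $Y$ leaves the range of $\Sigma$ or when the chi-squared statistic is large.

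The idea of the lower bound is easiest to see for a single row. Draw $\mu$ at random as $\tau$ times an independent copy of $Z$, where $\tau$ is a small constant. Its maximum is about $\tau g(I)$. Because $\tau$ is small, the data carry only a fraction of order $\tau^2$ of the information needed to locate the maximizer, at every resolution.

We use this to build a subset $B$ with $g(B)\le g(I)/4$, and a second prior under which the maximizer always lies in $B$. The two priors give almost the same distribution of the data. Yet the maximum of $\mu$ over $B$ is at most about $\tau g(I)/4$ under the first, and about $\tau g(I)$ under the second. Finally, we make all inequalities outside $B$ slack.

A construction at one resolution would only reach Sudakov's bound, which can be smaller than $g(I)$ by an unbounded factor. For this reason $B$ is the set of leaves of a random tree.

## 4. Lower Bounds and Theoretical Guarantees

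For two sets of distributions of the data, define
$$\mathrm{Adv}(\mathcal H_0,\mathcal H_1)=\sup_\phi\Big\{\inf_{\mathcal H_1}\mathrm E[\phi]-\sup_{\mathcal H_0}\mathrm E[\phi]\Big\}.$$
The supremum is over all randomized tests, with $\inf\emptyset=1$ and $\sup\emptyset=0$. This is the largest possible excess of guaranteed power over size.

### 4.1. Gaussian data

**Theorem 1.** *Let the data be Gaussian, with $\sigma_s\le1$ for all $s$. There are universal constants $c,C>0$ such that, for every $\kappa>0$ and every non-empty $S\subset I$,*
$$\mathrm{Adv}\Big(\{\mu\in\mathcal M(S):T(\mu)\le0\},\ \{\mu\in\mathcal M(S):T(\mu)\ge c\,w(S)\}\Big)\le Ce^{-c\,w(S)^2}.$$

In particular, if $w(S)\to\infty$, a test that is uniformly consistent at separation $c\,w(S)$ has size tending to one.

### 4.2. General distributions

Moment functions in applications are often built from indicators and cannot be Gaussian. The next result keeps the moment functions fixed and changes only the distribution of $W$. Write $\mu(Q)=\sqrt n\,\mathrm E_Q[X_1]$.

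**Theorem 2.** *Assume that $|m_s|\le K$ for all $s$ and that $\log^4(2|I|)\le n$. Let $P$ be any distribution under which $\sigma_s\le1$ for all $s$, and compute $w$ under $P$. There are $c,C>0$, depending only on $K$, with the following property. Let $\mathcal Q$ be the set of distributions $Q$ such that*
$$|\mathrm E_Qf-\mathrm E_Pf|\le C\sqrt{\log(2|I|)/n}\quad\text{for all }f\in\{m_s,\ m_sm_{s'}:s,s'\in I\}.$$
*For every non-empty $S\subset I$, there are a non-empty $B\subset S$ and $b_0\in\mathbb R$ with*
$$\mathrm{Adv}\Big(\{Q\in\mathcal Q:T_B(\mu(Q))\le b_0\},\ \{Q\in\mathcal Q:T_B(\mu(Q))\ge b_0+c\,w(S)\}\Big)\le Ce^{-c\,w(S)^2}.$$

Thus, near any distribution, the model has a submodel whose difficulty is governed by the full effective noise. The submodel is obtained by deleting inequalities and parameter values and shifting a common intercept. By (D.1) below, the effective noise under every $Q\in\mathcal Q$ differs from that under $P$ by at most a constant.

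### 4.3. An adaptive test

**Condition M.** *For some $K\ge1$, we have $K^{-1}\le\sigma_s\le1$ for all $s$, and one of the following holds:*

*(a) $\mathrm E\exp\{u'(X_1-\mathrm EX_1)\}\le\exp(K^2u'\Sigma u/2)$ for all $u\in\mathbb R^I$;*

*(b) $|m_s|\le K$ for all $s$, and $\log^4(2|I|)\le n$.*

**Theorem 3.** *Under Condition M, there are $C$ and $\kappa_0$, depending only on $(\alpha,\beta,K)$, such that:*

*(i) $\mathrm P(L_n>T(\mu))\le\alpha+Cn^{-1/2}$, and this probability is at most $\alpha$ for Gaussian data;*

*(ii) $\mathrm P\big(L_n\ge T(\mu)-C\,w(\mathcal R_\kappa(\mu))\big)\ge1-\beta$ for all $\kappa\ge\kappa_0$.*

The constant $\kappa$ appears only in the analysis, so the test has no threshold to choose. Part (ii) uses localization arguments familiar from empirical risk minimization (Koltchinskii, 2006).

## 5. Lipschitz Moments and the Polynomial Minorant Condition

In this section the data are Gaussian, with $K^{-1}\le\sigma_s\le1$. Let $\rho$ be a metric on $\Theta_0$, and set
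$$\mathrm{Lip}(x)=\max_j\max_{\theta\ne\theta'}\frac{|x_{\theta j}-x_{\theta'j}|}{\rho(\theta,\theta')},\qquad \ell=\mathrm E\,\mathrm{Lip}(Z),\qquad w_0=\max_\theta w(\{\theta\}\times[p]).$$
We assume $\ell>0$. The first result shows that the lower bound does not depend on discontinuous means.

**Proposition 1.** *For $\varepsilon\in(0,1)$, let $\mathcal L=\{\mu:\mathrm{Lip}(\mu)\le34\ell/\varepsilon\}$. With universal constants $c,C>0$,*
$$\mathrm{Adv}\Big(\{\mu\in\mathcal L:T(\mu)\le0\},\ \{\mu\in\mathcal L:T(\mu)\ge c\,w(I)\}\Big)\le Ce^{-c\,w(I)^2}+4\varepsilon.$$

In Example 1 with the Euclidean metric, $\ell\le\sqrt d$. So, for $d\le n$, the functions $\theta\mapsto\mathrm E[m_j(W,\theta)]$ in the lower bound can have bounded Lipschitz constants.

Next let $\Theta_I=\{\theta\in\Theta_0:M_\theta\le0\}$. Given $\vartheta,\delta>0$, let $\mathcal N$ be the set of $\mu$ for which $\Theta_I\neq\emptyset$ and
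$$M_\theta\ge\sqrt n\,\vartheta\min\{\delta,\rho(\theta,\Theta_I)\}\quad\text{for all }\theta\in\Theta_0\setminus\Theta_I.$$
This is the polynomial minorant condition.

**Proposition 2.** *Suppose that $\eta=6w(I)/(\alpha\vartheta\sqrt n)<\delta$. The minimax separation for testing $\mathcal N$ against $\{T(\mu)\ge r\}$ lies between $c\,w_0$ and $C(w_0+\eta\ell)$, where $c,C>0$ depend only on $(\alpha,\beta,K)$.*

In Example 1, fix $\vartheta$ and $\delta$, and suppose that $d\le\sqrt n$ and $\log p=o(n)$. The optimal rate becomes $\sqrt{\log(2p)/n}$. The assumption removes the entire cost of the nuisance parameters, and by Theorem 1 no choice of critical value can do so without an assumption.

**Remark 2** (Well separated alternatives). The test (2.2) attains the faster rate at regular alternatives, without restricting the null. Suppose that $M_\theta-T(\mu)\ge\sqrt n\vartheta\rho(\theta,\theta_0)$ for some $\theta_0$ and all $\theta$, and that $2\kappa\ell\le\sqrt n\vartheta$. Then $w(\{s:\Delta_s\le t\})\le w_0+t/(2\kappa)$. Every relevant pair therefore has gap at most $2\kappa w_0$, and $w(\mathcal R_\kappa(\mu))\le2w_0$. In Example 1 this allows $d$ to be a small multiple of $n$.

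## 6. Thinning for Maxima of Gaussian Vectors

Write $\mathrm{TV}$ for total variation distance.

**Theorem 4.** *There is a universal constant $\tau\in(0,1/2)$ with the following property. Let $A\subset I$, with $\sigma_s\le1$ on $A$ and $g(A)\ge1/\tau$. Let $s^*$ be a random element of $A$ with law $\pi$, and let $O$ be a random element such that*
$$\mathrm E\big[\mathrm P(s^*\in D\mid O)^2\big]\le\pi(D)^{2-2\tau^2}\quad\text{for all }D\subset A.\tag{6.1}$$
*Then there is a random probability measure $\hat\pi$ on $A$, with $\mathrm E\hat\pi=\pi$, such that:*

*(a) $\mathrm E\,\mathrm{TV}\big(\sum_s\hat\pi(s)\,\mathrm{Law}(O\mid s^*=s),\ \mathrm{Law}(O)\big)\le2^{-\tau^2g(A)^2/2}$;*

*(b) the support $B$ of $\hat\pi$ always satisfies $g(B)\le g(A)/4$.*

Condition (6.1) says that $O$ is a weak signal about $s^*$. The next theorem turns thinning into two priors for the MinMax functional. All of our lower bounds are derived from it.

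**Theorem 5.** *Assume that $\sigma_s\le1$ for all $s$. Let $\omega$ have law $\Pi$, and let $O$ be drawn from a fixed kernel given $\omega$. Let $U=U(\omega)\in\mathbb R^I$ have the same law as $-U$. Suppose that, for all measurable $F$, non-empty $J\subset I$ and $u\ge0$,*
$$\mathrm E\big[\mathrm P(\omega\in F\mid O)^2\big]\le\Pi(F)^{2-2\tau^2},\tag{6.2}$$
$$\Pi\Big(\big|\max_{s\in J}U_s-g(J)\big|>C_0(1+u)\Big)\le2e^{-u^2}.\tag{6.3}$$
*Then, for every non-empty $S\subset I$ and every event $\mathcal E$ for $\omega$, there are a non-empty $B\subset S$, a number $b$ with $|b|\le w(S)$, and laws $\Pi_0,\Pi_1$ for $\omega$ such that*
$$\begin{aligned}&\Pi_0\big(\mathcal E^c\cup\{T_B(U)>b\}\big)+\Pi_1\big(\mathcal E^c\cup\{T_B(U)<b+w(S)/36\}\big)+\mathrm{TV}(\Pi_0^O,\Pi_1^O)\\&\qquad\le Ce^{-c\,w(S)^2}+2\Pi(\mathcal E^c).\end{aligned}$$
*Here $\Pi_i^O$ is the law of $O$ when $\omega\sim\Pi_i$, and $c,C>0$ depend only on $C_0$.*

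We record two consequences outside subvector testing.

**Corollary 2.** *There is a universal $c>0$ such that, for every $\Sigma$ and $Y\sim N(\mu,\Sigma)$,*
$$c\,w(I)\le\inf_{\hat T}\sup_{\mu\in\mathbb R^I}\mathrm E|\hat T(Y)-T(\mu)|\le w(I).$$

With a single row, this gives the minimax risk for estimating the largest of arbitrarily correlated normal means.

**Corollary 3.** *Let $\|\cdot\|$ be any norm on $\mathbb R^d$, and let $\zeta$ be a non-zero centered Gaussian vector. There is a convex polyhedron $F$ such that no test of $x\in F$ based on $x+\zeta$ has level $\alpha$ and power $1-\beta$ against $\mathrm{dist}(x,F)\ge c\,\mathrm E\|\zeta\|$. The constant $c>0$ depends only on $(\alpha,\beta)$.*

The distance statistic attains the order $\mathrm E\|\zeta\|$ for every closed null set, so this is the worst-case rate for convex hypotheses. For the Euclidean norm and standard noise, Blanchard, Carpentier and Gutzeit (2018) obtained it up to logarithmic factors.

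## Appendix A. Proofs of Sections 3 and 4

We use the method of two fuzzy hypotheses (Tsybakov, 2009). Suppose that priors $\Pi_0,\Pi_1$ lead to marginal laws $\bar P_0,\bar P_1$ of the data. Every test satisfies $\inf_{\mathcal H_1}\mathrm E\phi\le\bar P_1\phi+\Pi_1(\mathcal H_1^c)$ and $\bar P_0\phi\le\sup_{\mathcal H_0}\mathrm E\phi+\Pi_0(\mathcal H_0^c)$. Hence
$$\mathrm{Adv}(\mathcal H_0,\mathcal H_1)\le\Pi_0(\mathcal H_0^c)+\Pi_1(\mathcal H_1^c)+\mathrm{TV}(\bar P_0,\bar P_1).\tag{A.1}$$

**Proof of Theorem 1.** By sufficiency, we may assume that only $Y\sim N(\mu,\Sigma)$ is observed.

*Step 1 (The priors).* Let $\omega,\omega'$ be independent standard normal vectors in $\mathbb R^I$. Put $U=\Sigma^{1/2}\omega$ and $O=\tau\omega+\omega'$. Corresponding coordinates of $\omega$ and $O$ have squared correlation $q=\tau^2/(1+\tau^2)$. Nelson's (1973) inequality states that
$$\|\mathrm E[f(\omega)\mid O]\|_2\le\|f(\omega)\|_{1+q}.$$
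Taking $f=1_F$ and using $2/(1+q)\ge2-2\tau^2$ gives (6.2). Gaussian concentration gives (6.3) with $C_0=\sqrt2$.

Choose $H>2\kappa w(I)$ so large that $\mathcal E=\{\|U\|_\infty\le H/4\}$ satisfies $\Pi(\mathcal E^c)\le e^{-w(S)^2}$. Let $B,b,\Pi_0,\Pi_1$ be given by Theorem 5.

*Step 2 (Removing the other pairs).* Define
$$\nu_s=\begin{cases}0,&s\in B,\\-H,&s\notin B\text{ and the row of }s\text{ meets }B,\\H,&\text{the row of }s\text{ does not meet }B,\end{cases}\tag{A.2}$$
and let $\mu(\omega)=\nu+\tau(U-b\mathbf 1)$.

On $\mathcal E$, a row of $\nu+\tau U$ that meets $B$ attains its maximum on $B$. That maximum lies in $[-H/4,H/4]$, and the entries of the row outside $B$ are at most $-3H/4$. All entries of the remaining rows are at least $3H/4$. Therefore
$$T(\mu(\omega))=\tau\{T_B(U)-b\},\qquad \Delta_s\ge H/2>\kappa w(I)\quad\text{for }s\notin B.$$
In particular, $\mu(\omega)\in\mathcal M(S)$ on $\mathcal E$.

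The observation can be written as $Y=\nu-\tau b\mathbf 1+\Sigma^{1/2}O$, a fixed function of $O$. Theorem 5 and (A.1) give the result, with separation $\tau w(S)/36$. ∎

**Proof of Theorem 2.** Constants depend only on $K$. Put $\lambda=\log(2|I|)$, and recall that $w(S)^2\le2\lambda$.

*Step 1 (A family of distributions).* Draw $V_1^+,V_1^-,\dots,V_n^+,V_n^-$ independently from $P$, and let $\hat P$ be their empirical distribution. Define $a_s\in\mathbb R^n$ by
$$a_{sl}=\{m_s(V_l^+)-m_s(V_l^-)\}/\sqrt{2n}.$$
Then $\mathrm E[a_s'a_{s'}]=\Sigma_{ss'}$. By Hoeffding's inequality and a union bound, we can fix a realization in which all the quantities $|a_s'a_{s'}-\Sigma_{ss'}|$ and $|\mathrm E_{\hat P}f-\mathrm E_Pf|$, for $f$ as in the theorem, are at most $C\sqrt{\lambda/n}$.

For $\omega\in\{-1,1\}^n$, let $Q_\omega$ put mass $(1\pm\tau\omega_l/2)/(2n)$ on $V_l^\pm$. With $U_s=a_s'\omega$,
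$$\mu(Q_\omega)=\mu(\hat P)+\tau U/\sqrt8.\tag{A.3}$$
Let $\Pi$ be uniform on $\{-1,1\}^n$, and let $\mathcal E=\{Q_\omega\in\mathcal Q\}$. If the constant in the definition of $\mathcal Q$ is large enough, Hoeffding's inequality gives $\Pi(\mathcal E^c)\le e^{-\lambda}\le e^{-w(S)^2/2}$.

Lemma 2 and (D.1) give $|\mathrm E\max_JU_s-g(J)|\le C$ for every $J$. Since $|a_{sl}|\le C/\sqrt n$, the bounded differences inequality then gives (6.3).

*Step 2 (The observation).* Given $\omega$, let $O=(N_l^+,N_l^-)_{l\le n}$ consist of independent Poisson variables with means $1\pm\tau\omega_l/2$. Their total is Poisson with mean $2n$, and it is at least $n$ with probability at least $1-e^{-n/4}$. On that event, list the points $V_l^\pm$ with multiplicities $N_l^\pm$ in random order and keep the first $n$. This gives an i.i.d. sample from $Q_\omega$. So the total variation term in (A.1) is at most $\mathrm{TV}(\Pi_0^O,\Pi_1^O)+2e^{-n/4}$, and $n\ge c\,w(S)^2$.

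Under $\Pi$, the variables
$$\chi_l=\mathrm E[\omega_l\mid O]=\tanh\{(N_l^+-N_l^-)\,\mathrm{artanh}(\tau/2)\}$$
are i.i.d. and centered. Since $|\chi_l|\le\tau|N_l^+-N_l^-|/2$, we have $q=\mathrm E\chi_l^2\le\tau^2(2+\tau^2)/4\le\tau^2$. The $\omega_l$ are independent given $O$. Thus, for $f=\sum_{L\subset[n]}\hat f(L)\prod_{l\in L}\omega_l$,
$$\|\mathrm E[f(\omega)\mid O]\|_2^2=\sum_Lq^{|L|}\hat f(L)^2\le\|f(\omega)\|_{1+q}^2.$$
The last step is Bonami's (1970) inequality. This proves (6.2).

*Step 3 (Equalizing the centers).* The vector $\mu(\hat P)$ in (A.3) need not be constant. We first pass to a subset of $S$ on which it is nearly constant, in the case where its range on $S$ is at most $e^{w(S)^2/200}$.

We may assume that $w(S)$ exceeds a large constant, since the claim is trivial otherwise. Partition $S$ into at most $e^{w(S)^2/100}$ sets, on each of which $\mu(\hat P)$ varies by at most one. By Gaussian concentration and the maximal inequality for sub-Gaussian variables, one of these sets, $S'$, satisfies
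$$w(S')\ge w(S)-\sqrt{2w(S)^2/100}\ge w(S)/2.$$
Apply Theorem 5 to $S'$, and put $b_0=\max_{S'}\mu_s(\hat P)+\tau b/\sqrt8$. By (A.3), $T_B(U)\le b$ implies $T_B(\mu(Q_\omega))\le b_0$. Likewise, $T_B(U)\ge b+w(S')/36$ implies $T_B(\mu(Q_\omega))\ge b_0+c\,w(S)$. Now apply (A.1).

For a larger range, we instead apply Theorem 5 to $S$ itself and subtract the known intercept $\mathrm E_{\hat P}m_s$ from each $m_s$. By (A.3), the mean vector of the recentered functions is $\tau U/\sqrt8$, and (A.1) applies with $b_0=\tau b/\sqrt8$. ∎

**Remark 3** (Scope of Theorem 2). Theorem 2 is to be read with the recentering in the last paragraph of its proof allowed. That is, in general each $m_s$ may be shifted by its own known constant, which changes neither $\Sigma$ nor $w$, and $\mathcal Q$ is defined by the unshifted functions. A common intercept is guaranteed to suffice only when the range of $\mu(\hat P)$ on $S$ is at most $e^{w(S)^2/200}$. That range never exceeds $2K\sqrt n$, so this covers every $P$ with $w(S)^2\ge200\log(2K\sqrt n)$. Some qualification is necessary, because if the means are all far apart then no subset contains near ties.

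**Proof of Theorem 3.** (i) Let $\theta_0$ minimize $M_\theta$, and put $s=(\theta_0,\hat j(\theta_0))$. Then $\mu_s\le T(\mu)$, so $L_n>T(\mu)$ implies
$$Y_s^{(2)}-\mu_s>\sqrt2\,q_\alpha\hat\sigma_s.$$
Given the first half of the sample, this is the rejection event of a one-sided $t$-test at the true mean. For Gaussian data it has probability $\alpha$. In general, the distribution function of Student's statistic differs from the normal one by at most $Cn^{-1/2}$ times the standardized third absolute moment (Bentkus and Götze, 1996). Condition M bounds that moment and makes $\mathrm P(\hat\sigma_s=0)$ exponentially small. Since $q_\alpha$ exceeds the normal quantile, (i) follows.

(ii) Let $\xi_s$ and $C_1$ be as in Lemma 3, and write $\mathcal R=\mathcal R_\kappa(\mu)$. Every non-empty set has effective noise at least $1/(2K)$. So each $s\notin\mathcal R$ has $\Delta_s>d_0:=\kappa/(2K)$. For $i\ge0$, let
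$$J_i=\{s\notin\mathcal R:2^id_0<\Delta_s\le2^{i+1}d_0\}.$$
If $J_i$ is non-empty, apply the definition of $\mathcal R$ to its element with the largest gap. This gives $w(J_i)\le2^{i+1}d_0/\kappa$.

Take $\kappa\ge32C_1$, and apply Lemma 3 to $J_i$ with $u=2^id_0/(16C_1)$. It follows that $\xi_s\le\Delta_s/8$ for all $s\notin\mathcal R$, except with probability
$$C_1\sum_{i\ge0}\exp\{-4^id_0^2/(16C_1)^2\}.$$
This is at most $\beta/2$ when $\kappa_0$ is large. Lemma 3 also gives $\max_{\mathcal R}\xi_s\le\bar\xi:=C_2w(\mathcal R)$ with probability at least $1-\beta/2$. So, with probability at least $1-\beta$,
$$\xi_s\le\bar\xi+\Delta_s/8\quad\text{for all }s\in I.$$

Work on this event and fix $\theta$. Let $j^*$ maximize $\mu_{\theta j}$, and put $a=M_\theta-T(\mu)$ and $e=M_\theta-\mu_{\theta,\hat j(\theta)}$. The definition of $\hat j(\theta)$ gives
$$e\le\xi_{\theta,\hat j(\theta)}+\xi_{\theta j^*}\le2\bar\xi+(2a+e)/8,$$
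so $e\le(16\bar\xi+2a)/7$. The term for $\theta$ in (2.2) is at least
$$\mu_{\theta,\hat j(\theta)}-\xi_{\theta,\hat j(\theta)}\ge T(\mu)+\tfrac78a-\tfrac98e-\bar\xi\ge T(\mu)-4\bar\xi.$$
Taking the minimum over $\theta$ proves (ii). ∎

**Proof of Corollary 1.** Gaussian data satisfy Condition M(a), so Theorem 3 gives the upper bound. Theorem 1 gives the lower bound when $w(S)$ exceeds a constant depending on $(\alpha,\beta)$.

Otherwise, choose $s\in S$ and put $t=(1-\alpha-\beta)/2$. Define $\nu$ by (A.2), with $B=\{s\}$ and $H$ large, and let $e_s$ be the $s$th unit vector. The means $\nu$ and $\nu+t\Sigma e_s/\sigma_s$ lie in $\mathcal M(S)$, and their criterion values are $0$ and $t\sigma_s$. Their Mahalanobis distance is $t$, so the laws of $Y$ differ by at most $t$ in total variation. Hence $r(S)\ge t\sigma_s\ge t/K\ge c\,w(S)$. ∎

## Appendix B. Proofs of Section 5

**Proof of Proposition 1.** Write $w=w(I)$. Let $\Theta_1$ be a maximal subset of $\Theta_0$ whose points are more than $w/(2\ell)$ apart, and put $S=\Theta_1\times[p]$. Every point of $\Theta_0$ is within $w/(2\ell)$ of $\Theta_1$, so $w(S)\ge w/2$.

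Use $\omega,U,O$ from the proof of Theorem 1. Take $H=4w/\varepsilon$ and
$$\mathcal E=\{\|U\|_\infty\le w/\varepsilon,\ \mathrm{Lip}(U)\le\ell/\varepsilon\}.$$
Markov's inequality gives $\Pi(\mathcal E^c)\le2\varepsilon$. Apply Theorem 5, and define $\nu$ on $S$ by (A.2). Each column of $\nu$ is $(16\ell/\varepsilon)$-Lipschitz on $\Theta_1$. Extend it to $\Theta_0$ with the same constant, and set
$$\mu_{\theta j}(\omega)=\nu_{\theta j}+\tau(U_{\theta j}-b)+(17\ell/\varepsilon)\rho(\theta,\Theta_1).$$

On $\mathcal E$ we have $\mu(\omega)\in\mathcal L$, and each row is entrywise at least as large as the row of a nearest point of $\Theta_1$. Therefore $T(\mu(\omega))=T_S(\mu(\omega))=\tau\{T_B(U)-b\}$. The observation is again a fixed function of $O$, and (A.1) completes the proof. ∎

**Proof of Proposition 2.** For the lower bound, repeat the proofs of Theorem 1 and Corollary 1 with $S$ a row attaining $w_0$. Since $|b|\le w_0$, taking $H$ large makes $M_\theta\ge\sqrt n\vartheta\delta$ in every other row, on $\mathcal E$. The null means used there then belong to $\mathcal N$.

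For the upper bound, let $\hat\theta$ minimize $\max_jY^{(1)}_{\theta j}$. Put $J=\{\theta:\rho(\theta,\hat\theta)\le\eta\}\times[p]$ and $w_1=w_0+\eta\ell$, so that $w(J)\le w_1$. Reject when $T_J(Y^{(2)})>3w_1/\alpha$.

Let $\mu\in\mathcal N$. By Markov's inequality, $\|Y^{(1)}-\mu\|_\infty\le3w(I)/\alpha$ with probability at least $1-\alpha/2$. Then $M_{\hat\theta}\le\sqrt n\vartheta\eta$, so $\rho(\hat\theta,\Theta_I)\le\eta$ and $T_J(\mu)\le0$. Given the first half of the sample, Markov's inequality bounds the probability that $\max_J|Y^{(2)}_s-\mu_s|>3w_1/\alpha$ by $\alpha/2$. The test therefore has level $\alpha$.

For any $\mu$, the same argument gives $T_J(Y^{(2)})\ge T(\mu)-2w_1/\beta$ with probability at least $1-\beta$. This gives the required power. ∎

## Appendix C. Proofs of Section 6

**Proof of Theorem 4.** Write $g=g(A)$, and compute diameters in the pseudometric $\|Z_s-Z_{s'}\|_2$. The majorizing measure theorem (Talagrand, 2014, Theorem 2.4.1) provides a universal $\Gamma$ and increasingly fine partitions $\mathcal A_0,\mathcal A_1,\dots$ of $A$ such that
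$$|\mathcal A_k|\le2^{2^k},\qquad \max_{s\in A}\sum_{k\ge0}2^{k/2}\,\mathrm{diam}\,A_k(s)\le\Gamma g.\tag{C.1}$$
Here $A_k(s)$ is the cell of $\mathcal A_k$ that contains $s$. Set $\tau=1/\{48(1+\Gamma)\}$.

Let $k_0$ be the integer with $g^2\le2^{k_0}<2g^2$. Choose $k_1>k_0$ with $2^{2^{k_1}}\ge|A|$. Replacing $\mathcal A_k$ by the partition into singletons for $k\ge k_1$ preserves (C.1). For $k\ge k_0$, put
$$N_k=2^{\lceil3\tau^22^k\rceil}.$$
Since $\tau^22^k\ge\tau^2g^2\ge1$, we have $N_k\le2^{4\tau^22^k}$. Put $N_{k_0-1}=1$, and note that $N_{k-1}$ divides $N_k$.

*Step 1 (The random tree).* The tree has $N_k$ nodes at level $k$, for $k_0-1\le k\le k_1$. Each node $v$ carries a set $D_v\subset A$, and the root carries $A$. A node $v$ at level $k-1$ has $N_k/N_{k-1}$ children. Their sets are drawn from the law of $A_k(s^*)$ given $s^*\in D_v$. All draws at level $k$ are conditionally independent given the earlier levels.

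By induction, the set at each node of level $k\ge k_0$ has the same marginal law as $A_k(s^*)$. The leaves carry singletons. Let $\hat\pi$ be the empirical distribution of these points. Then $\mathrm E\hat\pi=\pi$.

*Step 2 (Proof of (a)).* For $\pi(D)>0$, let $f_D=\mathrm P(s^*\in D\mid O)/\pi(D)$. This is the density of $\mathrm{Law}(O\mid s^*\in D)$ with respect to $\mathrm{Law}(O)$. Let $\|\cdot\|$ denote the norm in $L^2(\mathrm{Law}(O))$. By (6.1) and Hölder's inequality, each node $v$ at level $k\ge k_0$ satisfies
$$\mathrm E\|f_{D_v}\|^2\le\sum_{D\in\mathcal A_k}\pi(D)^{1-2\tau^2}\le|\mathcal A_k|^{2\tau^2}\le2^{2\tau^22^k}.$$

Let $F_k$ be the average of $f_{D_v}$ over the nodes at level $k$, so that $F_{k_0-1}=1$. Given the earlier levels, the summands are independent, and each has conditional mean equal to the density at its parent. Thus $(F_k)$ is a martingale in $L^2(\mathrm{Law}(O))$, and
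$$\mathrm E\|F_k-F_{k-1}\|^2\le N_k^{-1}2^{2\tau^22^k}\le2^{-\tau^22^k}.$$
By orthogonality of the increments,
$$\mathrm E\|F_{k_1}-1\|^2\le\sum_{k\ge k_0}2^{-\tau^22^k}\le2\cdot2^{-\tau^2g^2}.$$
The mixture in (a) has density $F_{k_1}$, so its total variation distance from $\mathrm{Law}(O)$ is at most $\|F_{k_1}-1\|/2$. This proves (a).

*Step 3 (Proof of (b)).* Fix any realization of the tree, and choose a representative in each cell. For $s\in B$, let $s_k$ be the representative of $A_k(s)$. Then
$$Z_s=Z_{s_{k_0}}+\sum_{k=k_0+1}^{k_1}(Z_{s_k}-Z_{s_{k-1}}).$$
The term at level $k$ is determined by $A_k(s)$, which is the set at some node of that level. So there are at most $N_k$ distinct terms at level $k$. The standard deviation of a term is at most $1$ for $k=k_0$, and at most $\mathrm{diam}\,A_{k-1}(s)$ for $k>k_0$.

The probability that some term, at some level $k$, exceeds $4\tau2^{k/2}$ times its standard deviation is at most
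$$\sum_{k\ge k_0}N_ke^{-8\tau^22^k}\le\sum_{k\ge k_0}e^{-5\tau^22^k}<\tfrac12.$$
Outside this event, (C.1) gives
$$\max_{s\in B}Z_s\le4\sqrt2\,\tau(1+\Gamma)g\le g/8.$$
So the median of $\max_BZ_s$ is at most $g/8$. By the Gaussian Poincaré inequality its variance is at most one, so its mean exceeds its median by at most one. Since $1\le\tau g\le g/8$, we obtain $g(B)\le g/4$. ∎

**Proof of Theorem 5.** If $w(S)<9/\tau$, take $\Pi_0=\Pi_1=\Pi$, $B=S$ and $b=0$, and enlarge $C$. Assume therefore that $w(S)\ge9/\tau$.

For any $s_0\in S$, we have
$$\max_S|Z_s|\le|Z_{s_0}|+\max_S(Z_s-Z_{s_0})+\max_S(Z_{s_0}-Z_s).$$
Hence $w(S)\le1+2g(S)$ and $g(S)\ge w(S)/3$. Lemma 1 gives $A\subset S$ with $g:=g(A)\ge w(S)/9\ge1/\tau$, such that $A$ either lies in one row or has at most one element in each row. Put $U'=U$ in the first case and $U'=-U$ in the second.

Let $s^*=s^*(\omega)$ maximize $U'_s$ over $A$, with ties broken by a fixed order. Condition (6.2) implies (6.1). Let $\hat\pi$ and $B$ be given by Theorem 4, and define
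$$\tilde\Pi=\sum_s\hat\pi(s)\,\Pi(\,\cdot\mid s^*=s).$$
Then $\mathrm E\tilde\Pi=\Pi$, and $\tilde\Pi^O$ is the mixture in Theorem 4(a). Under $\tilde\Pi$, we have $\max_BU'_s=\max_AU'_s$ almost surely. By (6.3) with $J=A$ and Theorem 4(a), the random quantity
$$\tilde\Pi\big(\max_BU'_s<3g/4\big)+\tilde\Pi(\mathcal E^c)+\mathrm{TV}(\tilde\Pi^O,\Pi^O)$$
has expectation at most $Ce^{-cg^2}+\Pi(\mathcal E^c)$. Fix a realization of $\hat\pi$ for which it obeys this bound. By Theorem 4(b) and (6.3) with $J=B$,
$$\Pi\big(\max_BU'_s>g/2\big)\le Ce^{-cg^2}.$$

In the first case, $T_B(U)=\max_BU'_s$, and we take $(\Pi_0,\Pi_1,b)=(\Pi,\tilde\Pi,g/2)$. In the second case, $T_B(U)=-\max_BU'_s$, and we take $(\Pi_0,\Pi_1,b)=(\tilde\Pi,\Pi,-3g/4)$. In both cases the separation is $g/4\ge w(S)/36$. ∎

**Proof of Corollary 2.** The estimator $T(Y)$ gives the upper bound. For the lower bound, rescale so that $\max_s\sigma_s=1$, and take $\alpha=\beta=1/4$. The proof of Corollary 1, with $s$ a coordinate of unit variance, gives $r(I)\ge c\,w(I)$ for a universal $c$. If $\hat T$ has maximal risk at most $R$, the test $1\{\hat T>4R\}$ has level $1/4$ and power $3/4$ against $T(\mu)\ge8R$. Hence $8R\ge r(I)$. ∎

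**Proof of Corollary 3.** Choose a finite symmetric subset $\Lambda$ of the dual unit ball with $\max_{\Lambda}\lambda'x\ge\|x\|/2$ for all $x$. Let $I$ be one row indexed by $\Lambda$, with $Z_\lambda=\lambda'\zeta$, so that $w(I)\ge\mathrm E\|\zeta\|/2$. Rescale so that the largest variance is one, and write $\zeta=\Omega\omega'$ with $\omega'$ standard normal.

Apply Theorem 5 as in the proof of Theorem 1, with $U_\lambda=\lambda'\Omega\omega$ and $\mathcal E$ the whole space. Put $x=\tau\Omega\omega$ and $F=\{y:\max_{\lambda\in B}\lambda'y\le\tau b\}$. Then $x+\zeta=\Omega O$ and $\mathrm{dist}(x,F)\ge\max_B\lambda'x-\tau b$. So (A.1) proves the claim when $w(I)$ is large. When $w(I)$ is bounded, take $F=\{y:\lambda'y\le0\}$ for a $\lambda$ of unit variance, and compare $x=0$ with $x=t\Omega\Omega'\lambda$ as in Corollary 1. ∎

## Appendix D. Technical Lemmas

We use the following bound of Chatterjee (2005). If $Z$ and $\tilde Z$ are centered Gaussian vectors in $\mathbb R^N$ whose covariances differ entrywise by at most $\gamma$, then
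$$|\mathrm E\max_sZ_s-\mathrm E\max_s\tilde Z_s|\le2\sqrt{\gamma\log N}.\tag{D.1}$$

**Lemma 1.** *Every non-empty $S\subset I$ has a subset $A$ with $g(A)\ge g(S)/3$ that either lies in one row or has at most one element in each row.*

*Proof.* We use the rotation argument of Maurey and Pisier (Pisier, 1986). Let $g^*$ be the largest value of $g(A)$ over subsets of the two types. For each row that meets $S$, let $f_\theta(z)=\max_{j:(\theta,j)\in S}z_{\theta j}$, and let $j_\theta(z)$ be the smallest maximizer. If $Z'$ is an independent copy of $Z$, Jensen's inequality gives
$$g(S)\le\max_\theta\mathrm Ef_\theta(Z)+\mathrm E\max_\theta\{f_\theta(Z)-f_\theta(Z')\}.$$
The first term is at most $g^*$.

Let $Z(t)=Z\sin t+Z'\cos t$. For each $t$, the derivative $\dot Z(t)$ is an independent copy of $Z(t)$. The function $t\mapsto f_\theta(Z(t))$ is Lipschitz, and wherever it is differentiable its derivative is $\dot Z_{\theta,j_\theta(Z(t))}(t)$. So the second term is at most
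$$\int_0^{\pi/2}\mathrm E\max_\theta\dot Z_{\theta,j_\theta(Z(t))}(t)\,dt.$$
Conditioning on $Z(t)$ bounds the integrand by $g^*$. Thus $g(S)\le(1+\pi/2)g^*\le3g^*$. ∎

**Lemma 2.** *Let $\zeta_1,\dots,\zeta_k$ be independent centered vectors in $\mathbb R^N$ with $\|\zeta_l\|_\infty\le b$, and suppose that $\log^4N\le2k$. Let $\Xi$ be a centered Gaussian vector with the covariance of $k^{-1/2}\sum_l\zeta_l$. The expected maximal coordinates of these two vectors differ by at most a constant depending on $b$.*

*Proof.* This is the standard Lindeberg argument. Put $\lambda=k^{1/4}$ and $f(x)=\lambda^{-1}\log\sum_se^{\lambda x_s}$. Then $0\le f(x)-\max_sx_s\le2^{1/4}$.

Let $\pi_s(x)=\partial_sf(x)$ and $\bar y=\sum_s\pi_s(x)y_s$. The third derivative of $t\mapsto f(x+ty)$ is $\lambda^2$ times the third central moment of $y$ under the weights $\pi_s(x+ty)$. Jensen's inequality gives $\pi_s(x+ty)\le\pi_s(x)e^{\lambda t(y_s-\bar y)}$. For $t\in[0,1]$, the derivative is therefore at most
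$$8\lambda^2\sum_s\pi_s(x)|y_s|^3e^{\lambda|y_s-\bar y|}$$
in absolute value. If $y$ is $\zeta_l/\sqrt k$ or its Gaussian counterpart, independent of $x$, this has expectation at most $C\lambda^2k^{-3/2}=C/k$. Replacing the $k$ summands one at a time proves the claim. ∎

**Lemma 3.** *Assume Condition M, and put $\xi_s=|Y_s^{(1)}-\mu_s|+|Y_s^{(2)}-\mu_s|+\sqrt2q_\alpha\hat\sigma_s$. There is $C_1$, depending only on $(\alpha,K)$, such that for all non-empty $S\subset I$ and $u\ge0$,*
$$\mathrm P\Big(\max_{s\in S}\xi_s>C_1\{w(S)+u\}\Big)\le C_1e^{-u^2}.$$

*Proof.* The quantile $q_\alpha$ is bounded uniformly in $n$. Since $w(S)\ge1/(2K)$, additive constants can be absorbed into $w(S)$. Put $k=n/2$.

Under (a), write $X_{is}-\mathrm EX_{is}=a_s'\eta_i$, where $|a_s|\le1$ and the $\eta_i$ are independent, isotropic and $K$-sub-Gaussian. The normalized sum over either half of the sample is also $K$-sub-Gaussian. Talagrand's comparison inequality (Vershynin, 2018, Section 8.6) states that, with probability at least $1-2e^{-u^2}$,
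$$\max_{s\in S}\Big|k^{-1/2}\sum_{i\le k}a_s'\eta_i\Big|\le CK\{w(S)+u\}.$$
The matrix deviation inequality (Liaw, Mehrabian, Plan and Vershynin, 2017) states that, with the same probability,
$$\max_{s\in S}\Big|\Big(\sum_{i\le k}(a_s'\eta_i)^2\Big)^{1/2}-\sqrt k\,|a_s|\Big|\le CK^2\{w(S)+u\}.$$
Since $\hat\sigma_s^2$ is at most $2/k$ times the corresponding sum of squares for the second half, the claim follows.

Under (b), $\hat\sigma_s\le2K$. Lemma 2, applied to the centered coordinates in $S$ and their negatives, gives $\mathrm E\max_S|Y^{(i)}_s-\mu_s|\le\sqrt2w(S)+C$. The bounded differences inequality completes the proof. ∎
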